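\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[From viscosity to weak supersolutions]{A short proof that viscosity supersolutions of non-homogeneous p-Laplace equations are weak supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Medina and Ochoa that locally bounded viscosity supersolutions of $-\Delta_pu=f(x,u,\nabla u)$ are weak supersolutions. The supersolution is approximated by $\mathcal C^{1,1}$ functions, for which integration by parts is immediate. The proof treats all $1<p<\infty$ at once, involves a single passage to the limit, and uses neither Aleksandrov's theorem nor the theorem on sums. It only requires $f$ to be continuous and to satisfy a lower bound of natural growth.
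\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be open and let $1<p<\infty$. This note concerns the equation
\begin{equation}\label{eq}
-\Delta_pu=f(x,u,\nabla u),\qquad \Delta_pu:=\dv\big(|\nabla u|^{p-2}\nabla u\big).
\end{equation}
Its supersolutions can be defined by integrating by parts or by touching with smooth functions. The difficulty in passing from the second notion to the first is that a viscosity supersolution is only semicontinuous to begin with, and that the operator is degenerate or singular where the gradient vanishes.

For $f=0$, Juutinen, Lindqvist and Manfredi \cite{JLM} identified the two notions through the uniqueness theory of viscosity solutions. Julin and Juutinen \cite{JJ} found a more direct proof, which also covers $f=f(x)$, and Medina and Ochoa \cite{MO} extended it to \eqref{eq}. The same scheme underlies later work on related equations, such as \cite{MO2,S}, and it is the simplest one we know of.

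In that scheme one shows that the infimal convolution of $u$ is a viscosity supersolution of a perturbed equation, and differentiates it twice almost everywhere by Aleksandrov's theorem. To integrate by parts one then mollifies, and removes the mollification using Fatou's lemma and the almost everywhere convergence of the Hessians. For $p<2$ one also regularizes the operator and applies Fatou's lemma to the Hessians a second time. A last limit removes the convolution. In \cite{MO} it requires a Caccioppoli estimate and a separate monotonicity argument, which again distinguishes $p\geq2$ from $p<2$.

Our purpose is to give a shorter proof. We use the following definitions.

\begin{definition}
A function $u\in W^{1,p}_{loc}(\Omega)$ is a weak supersolution to \eqref{eq} if $f(\cdot,u,\nabla u)\in L^1_{loc}(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\psi\,dx\geq\int_\Omega f(x,u,\nabla u)\psi\,dx
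\quad\text{for all }0\leq\psi\in\mathcal C_0^\infty(\Omega).
\end{equation}
\end{definition}

\begin{definition}\label{defvisc}
A lower semicontinuous function $u:\Omega\to(-\infty,+\infty]$, $u\not\equiv+\infty$, is a viscosity supersolution to \eqref{eq} if
$$\limsup_{x\to x_0,\ x\neq x_0}\big(-\Delta_p\varphi(x)\big)\geq f\big(x_0,u(x_0),\nabla\varphi(x_0)\big)$$
whenever $\varphi$ is $\mathcal C^2$ near $x_0\in\Omega$, $\varphi(x_0)=u(x_0)$, and $\varphi\leq u$ and $\nabla\varphi\neq0$ in a punctured neighbourhood of $x_0$.
\end{definition}

\begin{remark}
This is the definition of \cite{JJ,MO}, with the conditions on $\varphi$ understood locally, as usual. For $p\geq2$ it is satisfied by every viscosity supersolution in the standard sense, where no restriction is placed on $\nabla\varphi$.
\end{remark}

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $f$ be continuous in $\Omega\times\R\times\R^n$. Suppose that for every compact set $Q\subset\Omega\times\R$ there is a constant $C_Q$ such that
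\begin{equation}\label{growth}
f(x,s,\eta)\geq-C_Q\,(1+|\eta|^p)\qquad\text{for all }(x,s)\in Q,\ \eta\in\R^n.
\end{equation}
Then every viscosity supersolution $u\in L^\infty_{loc}(\Omega)$ to \eqref{eq} is a weak supersolution.
\end{theorem}

The main theorem of \cite{MO} is the following special case.

\begin{corollary}[{\cite[Theorem 1.4]{MO}}]\label{cor}
Let $1<p<\infty$. Let $f$ be uniformly continuous, non-increasing in $s$, and such that $|f(x,s,\eta)|\leq\gamma(|s|)|\eta|^{p-1}+\phi(x)$, with $\gamma\geq0$ continuous and $\phi\in L^\infty_{loc}(\Omega)$. Then every viscosity supersolution $u\in L^\infty_{loc}(\Omega)$ to \eqref{eq} is a weak supersolution.
\end{corollary}

Indeed, this bound on the continuous function $f$ implies \eqref{growth}, since $|\eta|^{p-1}\leq1+|\eta|^p$. Uniform continuity and monotonicity play no role. The statement for subsolutions follows by applying the result to $-u$ and $-f(x,-s,-\eta)$. We do not discuss the converse implication.

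The idea of the proof is to replace the infimal convolution $v$ by the largest function $w\leq v$ for which $w+\frac k2|x|^2$ is convex. This function is $\mathcal C^{1,1}$, so we may integrate by parts. Where $w=v$, a translate of $w$ touches $u$ from below and inherits the differential inequality. Where $w<v$, the Hessian of $w$ has the eigenvalue $-k$, and the inequality holds simply because $k$ is large. Hence no limit of second derivatives is ever taken. A single energy inequality then gives both the Sobolev regularity of $u$ and the strong convergence of the gradients.

Several ingredients come from earlier work. The convolution kernel of order $q>p/(p-1)$, and its use as a test function at critical points, are from \cite{JJ}. The passage from $v$ to $w$ is a form of the Lasry--Lions regularization \cite{LL}; see \cite{KK} for the regularity of convex envelopes. The observation that this regularization respects uniformly elliptic inequalities, because of an extreme eigenvalue off the contact set, appears in work of Crandall, Kocan, Soravia and \'Swi\k{e}ch \cite{CKSS}. Testing with the difference between $u$ and its approximation is done in \cite{MO}, and exponential test functions are the classical device for natural growth \cite{BMP}. As far as we know, the use of the $\mathcal C^{1,1}$ regularization for the present problem is new.

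Apart from basic facts on integration, convexity and Sobolev spaces, we quote only two results.
\begin{itemize}
\item[(A)] Lipschitz maps are differentiable almost everywhere, and two of them have the same derivative almost everywhere on the set where they agree \cite[Section 3.1]{EG}.
\item[(B)] In a uniformly convex space, such as $L^p(U;\R^n)$, if $F_j\rightharpoonup F$ and $\limsup\|F_j\|\leq\|F\|$, then $F_j\to F$ in norm \cite[Proposition 3.32]{B}.
\end{itemize}

In Section \ref{prel} we construct the approximations and prove the energy inequality. In Section \ref{proof} we pass to the limit.

\section{Preliminary results}\label{prel}

Let $u$ and $f$ be as in Theorem \ref{main}, and fix an open set $U$ with compact closure in $\Omega$. The function $u$ is locally bounded at every point, and not just almost everywhere, because it is lower semicontinuous and so the sets $\{u>t\}$ are open. Choose $M>0$ with $|u|\leq M$ in $\overline U$, and redefine $u:=M$ in $\R^n\setminus\overline U$. Then $u$ is bounded and lower semicontinuous in $\R^n$, and it is still a viscosity supersolution in $U$.

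Where $\nabla\varphi\neq0$ we have
$$\Delta_p\varphi=|\nabla\varphi|^{p-2}\tr\big(a(\nabla\varphi)D^2\varphi\big),\qquad a(\xi):=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}.$$
The eigenvalues of $a(\xi)$ lie in $[\mu,p]$, where $\mu:=\min\{1,p-1\}$.

\subsection{Infimal convolution}
For $0<\eps<1$ set
$$K(z):=\frac{|z|^q}{q\eps^{q-1}},\qquad q:=2+\frac1{p-1}.$$
Then $K\in\mathcal C^2(\R^n)$, $|\nabla K(z)|=(|z|/\eps)^{q-1}$ and $0\leq D^2K(z)\leq\frac q\eps(|z|/\eps)^{q-2}I$. Since $\frac{q-2}{q-1}=\frac1p$, we obtain, for $z\neq0$ in the second inequality,
\begin{equation}\label{kernel}
\Delta K\leq\frac{nq}{\eps}|\nabla K|^{1/p},\qquad
\Delta_pK\leq\frac{npq}{\eps}|\nabla K|^{\alpha},
\end{equation}
where $\alpha:=p-2+\frac1p=\frac{(p-1)^2}{p}>0$. Define
$$v_\eps(x):=\min_{y\in\R^n}\big(u(y)+K(x-y)\big).$$
Clearly $-M\leq v_\eps\leq u$, and every minimizer $y$ satisfies
\begin{equation}\label{near}
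u(y)\leq u(x),\qquad|x-y|\leq r_\eps:=(2Mq\eps^{q-1})^{1/q}.
\end{equation}
By lower semicontinuity, any points $y=y_\eps$ satisfying \eqref{near} have the property
\begin{equation}\label{conv}
y_\eps\to x\quad\text{and}\quad u(y_\eps)\to u(x)\qquad\text{as }\eps\to0.
\end{equation}
In particular $v_\eps\to u$ pointwise, because $u(y_\eps)\leq v_\eps(x)\leq u(x)$ for minimizers.

Finally, there is $L=L(\eps)\geq1$ such that $v=v_\eps$ satisfies, for all $x,h\in\R^n$,
\begin{equation}\label{semi}
|v(x+h)-v(x)|\leq L|h|,\qquad v(x+h)+v(x-h)-2v(x)\leq L|h|^2.
\end{equation}
For $|h|\geq1$ this follows from $|v|\leq M$. For $|h|\leq1$ it follows from Taylor's formula and the inequality $v(x\pm h)-v(x)\leq K(x-y\pm h)-K(x-y)$, where $y$ is a minimizer for $x$.

\subsection{Approximation by $\mathcal C^{1,1}$ functions}
If $w\in\mathcal C^{1,1}$, then by (A) its gradient is differentiable almost everywhere, and at such points $w$ has a second order Taylor expansion.

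\begin{lemma}\label{envelope}
Let $v:\R^n\to\R$ be bounded and satisfy \eqref{semi}, and let $k>0$. There is $w\in\mathcal C^{1,1}(\R^n)$ with
$$v-\frac{L^2}{2k}\leq w\leq v,\qquad|\nabla w|\leq L,\qquad D^2w\leq LI\ \text{ a.e.},$$
such that, for almost every $x$, either $w(x)=v(x)$ or $D^2w(x)e\cdot e=-k$ for some unit vector $e$.
\end{lemma}

\begin{proof}
Let $W$ be the largest convex function below $V:=v+\frac k2|x|^2$, and put $w:=W-\frac k2|x|^2\leq v$. The value $W(x)$ is the infimum of the finite sums $\sum t_iV(x+z_i)$ with $t_i\geq0$, $\sum t_i=1$ and $\sum t_iz_i=0$. Expanding the squares, we get
$$w(x)=\inf\sum t_i\Big(v(x+z_i)+\frac k2|z_i|^2\Big).$$
Each bracket is at least $v(x)-L|z_i|+\frac k2|z_i|^2\geq v(x)-\frac{L^2}{2k}$. Moreover, \eqref{semi} is preserved by translations, addition of constants, averages and infima, so it holds for $w$. Together with the convexity of $W$, this gives $-kI\leq D^2w\leq LI$ in the sense of distributions. Hence $w\in\mathcal C^{1,1}$.

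Now suppose that $w(x)<v(x)$ and that $D^2w(x)$ exists. Let $\ell\leq W$ be the affine function tangent to $W$ at $x$. The continuous function $V-\ell\geq0$ tends to infinity at infinity, so it attains its minimum $c\geq0$ at some point $x'$. Then $\ell+c\leq V$, hence $\ell+c\leq W$, and evaluating at $x$ gives $c=0$. Thus $V(x')=W(x')=\ell(x')$, and in particular $x'\neq x$. By convexity $W=\ell$ on the segment $[x,x']$, so $D^2W(x)e\cdot e=0$ for its direction $e$.
\end{proof}

We truncate the coefficient of the operator by setting
$$A_\eps(\xi):=\max\{|\xi|,\delta\}^{p-2}\xi,\qquad\delta:=\eps^{2/\alpha}.$$
This map is locally Lipschitz. We also write $U_\eps:=\{x\in U:\operatorname{dist}(x,\partial U)>r_\eps\}$.

\begin{lemma}\label{pointwise}
There is $w_\eps\in\mathcal C^{1,1}(\R^n)$, with $v_\eps-\eps\leq w_\eps\leq v_\eps$, such that
$$g_\eps:=-\dv A_\eps(\nabla w_\eps)\in L^\infty(\R^n)$$
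has the following property. For almost every $x\in U_\eps$ there is $y\in U$ satisfying \eqref{near} and
\begin{equation}\label{super}
g_\eps(x)\geq f\big(y,u(y),\nabla w_\eps(x)\big)-2npq\,\eps.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{envelope} to $v=v_\eps$, with $k\geq L^2/\eps$ to be fixed below, and let $w_\eps:=w$. The field $A_\eps(\nabla w)$ is Lipschitz. It equals $|\nabla w|^{p-2}\nabla w$ in the open set $\{|\nabla w|>\delta\}$, and $\delta^{p-2}\nabla w$ elsewhere. By (A), for almost every $x$,
$$g_\eps(x)=-\max\{|\xi|,\delta\}^{p-2}\tr\big(b\,D^2w(x)\big),\qquad\xi:=\nabla w(x),$$
where $b=a(\xi)$ if $|\xi|>\delta$ and $b=I$ otherwise. Fix such a point $x\in U_\eps$ at which the conclusions of Lemma \ref{envelope} also hold.

\smallskip
\emph{Case 1: $w(x)<v(x)$.} The matrix $LI-D^2w(x)$ is non-negative and its trace is at least $k$. Since the eigenvalues of $b$ lie in $[\mu,p]$,
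$$-\tr\big(b\,D^2w(x)\big)\geq\mu k-npL.$$
Now $\delta\leq\max\{|\xi|,\delta\}\leq L$, and neither $\delta$ nor $L$ depends on $k$. So we can fix $k$, independently of $x$, so large that $g_\eps(x)$ exceeds the maximum of $f$ on $\overline U\times[-M,M]\times\overline B_L(0)$. Then \eqref{super} holds with $y=x$.

\smallskip
In the remaining cases $w(x)=v(x)$. Let $y\in U$ be a minimizer for $x$, and let $z:=x-y$. For all $h\in\R^n$,
\begin{equation}\label{touch}
w(x+h)\leq u(y+h)+K(z),\qquad w(x+h)\leq u(y)+K(z+h),
\end{equation}
because both right-hand sides are at least $v(x+h)$. Equality holds in both at $h=0$.

\smallskip
\emph{Case 2: $w(x)=v(x)$ and $|\xi|>\delta$.} Let $\tau>0$. By the first inequality in \eqref{touch}, the polynomial
$$\varphi(y+h):=u(y)+\xi\cdot h+\tfrac12\big(D^2w(x)-\tau I\big)h\cdot h$$
touches $u$ from below at $y$, and its gradient does not vanish near $y$. Applying Definition \ref{defvisc} and letting $\tau\to0$, we get $g_\eps(x)\geq f(y,u(y),\xi)$.

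\smallskip
\emph{Case 3: $w(x)=v(x)$ and $|\xi|\leq\delta$.} The second inequality in \eqref{touch} gives $\xi=\nabla K(z)$ and $D^2w(x)\leq D^2K(z)$. By \eqref{kernel},
$$g_\eps(x)\geq-\delta^{p-2}\Delta K(z)\geq-\frac{nq}{\eps}\delta^\alpha=-nq\,\eps.$$
On the other hand, $\varphi:=v(x)-K(x-\cdot)$ touches $u$ from below at $y$, and $\nabla\varphi(y)=\xi$. Its gradient vanishes only at $x$, so $\varphi$ is admissible whether or not $y=x$. By Definition \ref{defvisc} and \eqref{kernel},
$$f(y,u(y),\xi)\leq\limsup_{z'\to z,\ z'\neq z}\Delta_pK(z')\leq\frac{npq}{\eps}\delta^\alpha=npq\,\eps.$$
These two inequalities imply \eqref{super}.
\end{proof}

\subsection{A Caccioppoli type estimate}
By \eqref{super} and \eqref{growth}, there is $\lambda\geq p$, independent of $\eps$, such that
\begin{equation}\label{lower}
g_\eps\geq-\lambda\big(1+|\nabla w_\eps|^p\big)\qquad\text{a.e. in }U_\eps.
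\end{equation}

\begin{lemma}\label{energy}
Let $0\leq\theta\in\mathcal C_0^\infty(U_\eps)$, and let $\omega\in W^{1,p}_{loc}(U)$ be bounded, with $\omega\geq w_\eps$. Put $E:=e^{\lambda(\omega-w_\eps)}$ and $H:=\theta E|\nabla\omega|+(E-1)|\nabla\theta|$. Then
\begin{equation}\label{cacc}
\int_U\theta^p|\nabla w_\eps|^p\,dx\leq\int_UH^p\,dx+p\int_U\theta^p\big(E-1+\delta^pE\big)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $F:=A_\eps(\nabla w_\eps)$ and $m:=\max\{|\nabla w_\eps|,\delta\}$, so that $|F|\leq m^{p-1}$ and $F\cdot\nabla w_\eps\geq m^p-\delta^p$. The function $\zeta:=\theta^p(E-1)/\lambda\geq0$ belongs to $W^{1,p}$ and has compact support in $U_\eps$. Since $F$ is Lipschitz, \eqref{lower} yields
$$\int_UF\cdot\nabla\zeta\,dx=\int_Ug_\eps\zeta\,dx\geq-\int_U\theta^p(E-1)(1+m^p)\,dx.$$
Since $\lambda\geq p$, we also have
\begin{align*}
F\cdot\nabla\zeta&=\theta^pE\,F\cdot(\nabla\omega-\nabla w_\eps)+\frac p\lambda\theta^{p-1}(E-1)F\cdot\nabla\theta\\
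&\leq(\theta m)^{p-1}H-\theta^pE(m^p-\delta^p).
\end{align*}
When we combine the two, the terms $\theta^pEm^p$ cancel, and we are left with
$$\int_U(\theta m)^p\,dx\leq\int_U(\theta m)^{p-1}H\,dx+\int_U\theta^p\big(E-1+\delta^pE\big)\,dx.$$
Young's inequality $(\theta m)^{p-1}H\leq\frac{p-1}p(\theta m)^p+\frac1pH^p$ now gives \eqref{cacc}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We keep the notation of Section \ref{prel}. Since $U$ is arbitrary, it suffices to prove the theorem in $U$. Recall that $-M-1\leq w_\eps\leq u\leq M$, that $w_\eps\to u$ pointwise, and that every compact subset of $U$ lies in $U_\eps$ for small $\eps$.

Let $0\leq\theta\in\mathcal C_0^\infty(U)$. With $\omega\equiv M$, the right-hand side of \eqref{cacc} is bounded independently of $\eps$. As $\theta$ is arbitrary, it follows that $u\in W^{1,p}_{loc}(U)$ and $\nabla w_\eps\rightharpoonup\nabla u$ in $L^p_{loc}(U)$.

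We may therefore use \eqref{cacc} again, now with $\omega=u$. Then $E\to1$ pointwise and boundedly, and $\delta\to0$. By dominated convergence,
$$\limsup_{\eps\to0}\int_U\theta^p|\nabla w_\eps|^p\,dx\leq\int_U\theta^p|\nabla u|^p\,dx.$$
Applying (B) to $\theta\nabla w_\eps$, we conclude that $\nabla w_\eps\to\nabla u$ in $L^p_{loc}(U)$.

Finally, let $0\leq\psi\in\mathcal C_0^\infty(U)$ and $S:=\operatorname{spt}\psi$. Choose a sequence $\eps\to0$ along which, almost everywhere in $S$, we have $\nabla w_\eps\to\nabla u$ and $|\nabla w_\eps|\leq G$ for some $G\in L^p(S)$. By \eqref{super}, \eqref{conv} and the continuity of $f$,
$$\liminf_{\eps\to0}g_\eps\geq f(x,u,\nabla u)\qquad\text{a.e. in }S,$$
while $g_\eps\geq-\lambda(1+G^p)$ by \eqref{lower}. Moreover, $\big|A_\eps(\xi)-|\xi|^{p-2}\xi\big|\leq\delta^{p-1}$ for all $\xi$. Dominated convergence, integration by parts and Fatou's lemma thus give
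\begin{align*}
\int_U|\nabla u|^{p-2}\nabla u\cdot\nabla\psi\,dx&=\lim_{\eps\to0}\int_UA_\eps(\nabla w_\eps)\cdot\nabla\psi\,dx\\
&=\lim_{\eps\to0}\int_Ug_\eps\psi\,dx\geq\int_Uf(x,u,\nabla u)\psi\,dx.
\end{align*}
This is \eqref{weak}. The negative part of $f(\cdot,u,\nabla u)$ is locally integrable by \eqref{growth}, and the last inequality shows that the positive part is too. \qed

\end{document}
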